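\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[$2$-representation-finite quadratic monomial algebras]{Finiteness and classification results for $2$-representation-finite quadratic monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $2$-representation-finite quadratic monomial algebra is encoded by a bipartite graph. We prove two results on these algebras, in every characteristic and with no planarity assumption. First, only finitely many graphs occur in each Calabi--Yau dimension. Second, the graph is semi-regular if and only if the Calabi--Yau dimension is at most $3/2$, and we determine all algebras with this property. There are twelve of them, or ten in characteristic $2$.
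\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In higher Auslander--Reiten theory, the part of the Dynkin quivers is played by the $n$-representation-finite ($n$-RF) algebras \cite{Iya11, IO11, IO13}. For $n=2$ they are obtained by cutting selfinjective quivers with potential \cite{HI11}. Many examples are known (e.g.\ \cite{HI11b, HI11, Pas20}), and one would like analogues of Gabriel's theorem for natural classes of algebras.

Sand\o y and Thibault \cite{ST} took up this problem for monomial algebras. They showed that for $n\geq3$ there is just one $n$-RF quadratic monomial algebra. For $n=2$ they showed that the quiver is a star, so that the relations are the edges of a bipartite graph $G$. We write $\Lambda_G$ for the corresponding algebra. They found exactly two such algebras with a planar quiver with potential, and gave a non-planar example.

Jacobsen, Sand\o y and Vaso \cite{JSV} then brought in spectral graph theory. They classified the algebras whose graph is regular or edge-transitive. They also proved that the second eigenvalue is at most $2$ when the graph is \emph{semi-regular}, meaning that the degree is constant on each part. They ask whether further examples exist. If none do, their list is a complete classification in characteristic zero.

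All of these classifications assume that the graph is planar or symmetric in a suitable sense. Our first result makes no such assumption. Recall that $2$-RF algebras are twisted fractionally Calabi--Yau \cite{HI11b}.

\begin{thma}[Lemma \ref{lem:level}, Theorem \ref{thm:finite}, Corollary \ref{cor:orbits}]
Let $\Lambda_G$ be $2$-RF, where $G$ is not a single edge.
\begin{enumerate}
\item The Calabi--Yau dimension of $\Lambda_G$ is $2m/(m+1)$ for an integer $m\geq1$.
\item The number of vertices of $G$ is bounded by a function of $m$ that does not depend on the field. In particular, there are only finitely many $2$-RF quadratic monomial algebras of each Calabi--Yau dimension.
\item For each $q$, only finitely many of these graphs have at most $q$ orbits of vertices under their automorphism group.
\end{enumerate}
\end{thma}

Next, we settle the semi-regular case and characterise it homologically. Let $SH$ denote the graph obtained from a graph $H$ by subdividing each edge once. The \emph{Heawood graph} is the incidence graph of the Fano plane.

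\begin{thmb}[Proposition \ref{prop:small}, Theorems \ref{thm:list} and \ref{thm:exist}]
The following are equivalent.
\begin{enumerate}
\item $\Lambda_G$ is $2$-RF and $G$ is semi-regular.
\item $\Lambda_G$ is $2$-RF of Calabi--Yau dimension at most $3/2$.
\item $G$ is the single edge $K_2$, or, up to exchanging the parts and taking the bipartite complement, one of the following graphs.
\[
\begin{array}{l|c|c|l}
G & \text{parts} & \text{CY dimension} & \text{field}\\ \hline
\text{the cycle } C_8 & 4,4 & 1 & \text{any}\\
SK_{3,3} & 9,6 & 4/3 & \text{any}\\
SK_5 & 10,5 & 4/3 & \text{any}\\
\text{the Heawood graph} & 7,7 & 3/2 & \operatorname{char}k\neq2
\end{array}
\]
\end{enumerate}
\end{thmb}

This gives twelve algebras, or ten in characteristic $2$. The graphs $K_2$, $C_8$ and $SK_{3,3}$ appear in \cite{ST}. All twelve graphs are edge-transitive, so in characteristic zero they fall under the classification of \cite{JSV}, and we do not claim them as new examples. The contribution of Theorem B is that the list is complete under either (1) or (2), and that the dependence on the field is determined. No computer calculation is used.

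These results fall short of a full classification. Any further example is not semi-regular and has $m\geq4$, and there are finitely many for each $m$. We do not know whether one exists.

The idea of comparing the Coxeter transformation with the spectrum of $G$ is due to \cite{JSV}. We combine it with a description of the socle of the preprojective algebra as a function on words. For Theorem A, the spectrum forces a large graph to contain many interchangeable pieces, and these allow us to build a second socle element.

\subsection*{Setup}
The field $k$ is algebraically closed and algebras are connected. Paths are composed from left to right, and modules are right modules. We write $P_v$ and $I_v$ for the indecomposable projective and injective modules at a vertex $v$, and $[M]$ for the dimension vector of $M$. For an algebra $\Lambda$ of global dimension $2$, we put $\nu_2^{-1}=\mathbf R\Hom_\Lambda(D\Lambda,-)[2]$ and $\tau_2^{-1}=\Ext^2_\Lambda(D\Lambda,-)$. The all-one vector and matrix are $\one$ and $J$, and $\Sigma a$ is the sum of the entries of a vector $a$.

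\section{Preliminaries}

\subsection{The algebra of a bipartite graph}
An algebra of global dimension $2$ is \emph{$2$-RF} if for every $v$ there is $t\geq0$ such that $\nu_2^{-t}P_v$ is an injective module. This holds if and only if the preprojective algebra $\Pi=\bigoplus_{t\geq 0}\tau_2^{-t}\Lambda$ is finite-dimensional and selfinjective \cite{IO13}. In that case $\nu_2^{-t}P_v=\tau_2^{-t}P_v$ as long as the latter is non-zero, and the last non-zero term is injective \cite{Iya11, HI11b}.

Let $G$ be a bipartite graph with parts $A$ and $B$ of sizes $r$ and $s$, and with $e\geq1$ edges. We write $i\sim j$ for adjacency, and $N$ for the $A\times B$ adjacency matrix. Automorphisms of $G$ are required to preserve $A$ and $B$.

The algebra $\Lambda=\Lambda_G$ has vertices $A\sqcup\{z\}\sqcup B$. Its arrows are $a_i\colon i\to z$ for $i\in A$ and $b_j\colon z\to j$ for $j\in B$, and its relations are $a_ib_j=0$ for $i\sim j$. By \cite[Theorem B]{ST}, every $2$-RF quadratic monomial algebra has this form.

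By \cite[Theorem 6.10]{Kel11}, $\Pi$ is the Jacobian algebra obtained by adding arrows $c_{ji}\colon j\to i$ for $i\sim j$, with potential $\sum a_ib_jc_{ji}$. Its relations are
\begin{equation}\label{eq:rel}
a_ib_j=0\quad(i\sim j),\qquad \sum_{j\sim i}b_jc_{ji}=0\quad(i\in A),\qquad \sum_{i\sim j}c_{ji}a_i=0\quad(j\in B).
\end{equation}
We grade $\Pi$ by path length. The module $\tau_2^{-t}P_v$ is spanned by the paths in $e_v\Pi$ that contain exactly $t$ arrows $c_{ji}$.

The algebra $\Lambda_{K_2}$ is $2$-RF \cite{ST}. It is derived equivalent to a quiver of type $A_3$, so its Calabi--Yau dimension is $1/2$. From now on we assume $(r,s)\neq(1,1)$.

\begin{lemma}\label{lem:level}
Suppose that $\Lambda_G$ is $2$-RF. There are an integer $m\geq1$ and an automorphism $\sigma$ of $G$, extended by $\sigma z=z$, such that for all $v$ the socle of $e_v\Pi$ has degree $3m$ and $\nu_2^{-m}P_v\cong I_{\sigma v}$.
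\end{lemma}

\begin{proof}
The Nakayama permutation $\sigma$ is induced by an automorphism of the quiver of $\Pi$. All arrows follow the cyclic pattern $A\to\{z\}\to B\to A$, and the quiver is connected, so $\sigma$ permutes these three sets cyclically. Since $(r,s)\neq(1,1)$, it preserves each of them.

The indecomposable projectives over a connected selfinjective algebra with homogeneous relations have a common Loewy length \cite[Theorem 3.3]{MV99}. The socle of $e_z\Pi$ lies at $z$, so the common socle degree is $3m$ for some $m\geq1$. A path of length $3m$ contains $m$ arrows $c_{ji}$. Hence $\tau_2^{-m}P_v$ is the last non-zero term of its orbit, and its socle lies at $\sigma v$.
\end{proof}

We then say that $G$ is \emph{$2$-RF of level $m$}. On projectives, the $(m+1)$st power of the Serre functor agrees with $[2m]$ up to a permutation. The Calabi--Yau dimension is therefore $2m/(m+1)$.

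\begin{lemma}\label{lem:sym}
If $G$ is $2$-RF, then so are its bipartite complement and the graph obtained by exchanging $A$ and $B$.
\end{lemma}

\begin{proof}
Exchanging the parts gives the opposite algebra. Mutating at $z$ gives the potential $\sum_{i\sim j}[a_ib_j]c_{ji}+\sum_{i,j}[a_ib_j]b_j^*a_i^*$, with reduced part $\sum_{i\not\sim j}[a_ib_j]b_j^*a_i^*$. This is the potential of the complement with its parts exchanged. Mutation at a fixed point of the Nakayama permutation preserves selfinjectivity \cite[Theorem 4.2]{HI11}, and cuts of selfinjective quivers with potential are $2$-RF \cite[Proposition 3.9]{HI11}.
\end{proof}

\subsection{Computing $e_z\Pi e_z$}
A pair $(j,i)\in B\times A$ is \emph{admissible} if $i\sim j$. A pair $(i,j)\in A\times B$ is \emph{admissible} if $i\not\sim j$. A \emph{word} of length $2n$ is an element of $(B\times A)^n$, and it is admissible if all pairs of consecutive letters are.

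For a $k$-valued function $\psi$ on words, let $\partial_\ell\psi$ be obtained by summing over the $\ell$th letter. We call $\psi$ \emph{balanced} if it is supported on admissible words and $\partial_\ell\psi=0$ for all $\ell$.

\begin{lemma}\label{lem:words}
For $n\geq 1$, the dual of $e_z\Pi_{3n}e_z$ is the space of balanced functions on words of length $2n$.
\end{lemma}

\begin{proof}
The paths of length $3n$ from $z$ to $z$ are the paths $b_{j_1}c_{j_1i_1}a_{i_1}\cdots b_{j_n}c_{j_ni_n}a_{i_n}$. The first relation in \eqref{eq:rel} kills those whose word is not admissible. The other two say that the sum over any one letter vanishes.
\end{proof}

This gives an obstruction to being $2$-RF. Put $L_t=A$ for even $t$, and $L_t=B$ for odd $t$.

\begin{lemma}\label{lem:obstruction}
For $t\geq0$, let $M_t$ be an $L_t\times L_{t+1}$ matrix over $k$ supported on admissible pairs. Suppose that $M_tM_{t+1}=0$ for all $t$, and that there is an infinite sequence $(y_t)$ with $M_t(y_t,y_{t+1})\neq0$ for all $t$. Then $\Pi$ is infinite-dimensional.
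\end{lemma}

\begin{proof}
Fix $x_0=y_0$ and $x_{2n+1}=y_{2n+1}$. The function $(x_1,\dots,x_{2n})\mapsto\prod_{t=0}^{2n}M_t(x_t,x_{t+1})$ is balanced and non-zero, for every $n$.
\end{proof}

\begin{corollary}\label{cor:obstruction}
The graph $G$ is not $2$-RF in either of the following cases.
\begin{enumerate}
\item There are two-element sets $S_t\subset L_t$, $t\geq0$, such that all pairs in $S_t\times S_{t+1}$ are admissible.
\item $G$ has two disjoint cycles with no edge between them.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), let $M_t$ be supported on $S_t\times S_{t+1}$, with both rows equal to $(1,-1)$.

In (2), let $C_1,C_3,C_5,\dots$ alternate between the two cycles, and let $C_{-1}=C_3$. For odd $t$, let $M_t$ have alternating entries $\pm1$ along the edges of $C_t$, so that its row and column sums vanish. For even $t$, let $M_t$ be the indicator matrix of $(A\cap C_{t-1})\times(B\cap C_{t+1})$.
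\end{proof}

\subsection{The Coxeter transformation}
We write dimension vectors as $(a,\zeta,b)\in\R^A\oplus\R\oplus\R^B$. The functor $\nu_2^{-1}$ acts on them by $\Phi(a,\zeta,b)=(a',\zeta',b')$, where
\begin{equation}\label{eq:phi}
a'=a-\zeta\one+Nb,\qquad \zeta'=\zeta-\Sigma b+\Sigma a',\qquad b'=b-N^Ta'+\zeta'\one .
\end{equation}
Indeed, this map sends $[I_v]$ to $[P_v]$ for every $v$. If $G$ is $2$-RF of level $m$, then $\Phi^{m+1}=\sigma$ by Lemma \ref{lem:level}.

Let $\mathsf d=N\one$ and $\mathsf d'=N^T\one$ be the degree vectors, and put $\gamma=e-r-s+2$. We have $[P_z]=(0,1,\one)$ and $[I_z]=(\one,1,0)$, and
\begin{equation}\label{eq:first}
\begin{aligned}
\Phi[P_z]&=(\mathsf d-\one,\ \gamma-1,\ \gamma\one+\mathsf d'-N^T\mathsf d),\\
\Phi^{-1}[I_z]&=(\gamma\one+\mathsf d-N\mathsf d',\ \gamma-1,\ \mathsf d'-\one).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:basic}
A $2$-RF graph is connected, no neighbourhood in it contains the neighbourhood of another vertex of the same part, and all degrees are at least $2$.
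\end{lemma}

\begin{proof}
By Lemma \ref{lem:words}, the dual of $e_z\Pi_3e_z$ is $H_1(G;k)$. By \eqref{eq:first} its dimension is $e-r-s+1$, so $G$ is connected.

For distinct $i,i'\in A$, the entry of $\Phi[P_i]$ at $i'$ is one less than the number of neighbours of $i'$ that are not adjacent to $i$. This entry is non-negative, which proves the second claim for $A$. It follows for $B$ by symmetry. The last claim follows from the first two, because $G\neq K_2$.
\end{proof}

Let $W\subset\R^A\oplus\R^B$ be the smallest subspace that contains $(\one,0)$ and $(0,\one)$ and is stable under $(a,b)\mapsto(Nb,0)$ and $(a,b)\mapsto(0,N^Ta)$. Let $W^\perp$ be its orthogonal complement in $\R^A\oplus\R^B$, and let $U=W\oplus\R$, where $\R$ is the coordinate at $z$. By \eqref{eq:phi}, both $U$ and $W^\perp$ are $\Phi$-stable, and $\Phi$ acts on $W^\perp$ by
\[
\Phi_0=\begin{pmatrix}1&N\\-N^T&1-N^TN\end{pmatrix}.
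\]
Since \eqref{eq:phi} is a composite of three shears preserving $U$, we have $\det\Phi|_U=1$.

\begin{proposition}\label{prop:spectrum}
Let $G$ be $2$-RF of level $m$.
\begin{enumerate}
\item The order of $\Phi|_U$ is $m+1$, and $\dim U\leq3(m+1)$.
\item Every eigenvalue of $NN^T\oplus N^TN$ on $W^\perp$ equals $2-2\cos\frac{\pi h}{m+1}$ for some integer $0\leq h\leq m$. On the corresponding eigenspace, $\sigma$ acts by $(-1)^h$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Automorphisms of $G$ act trivially on $U$, so $\Phi^{m+1}=1$ on $U$. Suppose that $\Phi^t=1$ on $U$ with $1\leq t\leq m$. Then $\Phi^{t-1}[P_z]=[I_z]$ vanishes on $B$. Hence $e_z\Pi$ vanishes in degree $3t-2<3m$, contradicting Lemma \ref{lem:level}.

Let $U'$ be the $\Phi$-stable subspace generated by $(\one,0,0)$, $(0,1,0)$ and $(0,0,\one)$. Its dimension is at most $3(m+1)$. On vectors with $\zeta=0$, the maps $\Phi$ and $\Phi_0$ differ by a multiple of $(0,1,\one)$. Thus $U'\cap\{\zeta=0\}$ is stable under $\Phi_0^{\pm1}$, and hence under $2-\Phi_0-\Phi_0^{-1}=NN^T\oplus N^TN$.

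It therefore contains all $((NN^T)^n\one,0)$ and $(0,(N^TN)^n\one)$. Applying $\Phi_0-1$ to the former and $\Phi_0^{-1}-1$ to the latter gives the remaining generators of $W$. So $U'=U$.

(2) By the singular value decomposition, $W^\perp$ is a sum of null vectors of $N$ and $N^T$, which $\Phi$ fixes, and of planes on which $\Phi$ has matrix $T=\left(\begin{smallmatrix}1&\lambda\\-\lambda&1-\lambda^2\end{smallmatrix}\right)$ with $\lambda>0$.

Since $\sigma$ preserves $\R^A$ and $\R^B$, the matrix $T^{m+1}$ is diagonal. It commutes with $T$ and has determinant $1$, so it equals $\pm1$. As $T$ is not scalar, its eigenvalues are $\exp(\pm\sqrt{-1}\,\pi h/(m+1))$ with $1\leq h\leq m$. Taking the trace gives $\lambda^2$.
\end{proof}

\section{Finiteness in each Calabi--Yau dimension}

The goal of this section is Theorem A. The link between the algebra and the graph theory is the following notion.

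\begin{definition}
Pairwise disjoint non-empty vertex sets $X_1,\dots,X_p$ of $G$ are \emph{interchangeable blocks} if any two of them are exchanged by an involutive automorphism of $G$ that fixes all vertices outside these two.
\end{definition}

\subsection{Blocks and the socle}
The next proof uses alternation over disjoint transpositions, a device familiar from the representation theory of symmetric groups.

\begin{proposition}\label{prop:blocks}
A $2$-RF graph of level $m$ has at most $4m$ interchangeable blocks.
\end{proposition}

\begin{proof}
The space $e_z\Pi_{3m}e_z$ is one-dimensional. By Lemma \ref{lem:words}, there is a non-zero balanced function $\omega$ on words of length $2m$, unique up to a scalar. Every $b_j$ extends on the right to a non-zero path in this space, and every $a_i$ extends on the left. So every vertex of $G$ occurs in some word in the support of $\omega$.

Suppose that $X_1,\dots,X_p$ are interchangeable and $p>4m$. Let $q$ be the largest number of blocks met by a word in the support of $\omega$. Then $1\leq q\leq2m$, and we may assume that such a word meets $X_1,\dots,X_q$. Let $\omega_0$ be the restriction of $\omega$ to the words that meet these $q$ blocks and no others.

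For $1\leq t\leq q$, let $\pi_t$ be an involution exchanging $X_t$ and $X_{q+t}$ as in the definition. These involutions commute. Put
\[
\psi=(1-\pi_1)\cdots(1-\pi_q)\,\omega_0 .
\]
The $2^q$ terms of the expansion have disjoint supports, so $\psi\neq0$. Moreover, $\psi$ is supported on admissible words.

We claim that $\partial_\ell\psi=0$. Let $w$ be a word with its $\ell$th letter erased, such that $\partial_\ell\omega_0(w)\neq0$. Then $w$ meets no block other than $X_1,\dots,X_q$. Suppose that it meets all of these. By the maximality of $q$, the functions $\omega$ and $\omega_0$ agree on every completion of $w$. This gives $\partial_\ell\omega_0(w)=\partial_\ell\omega(w)=0$, a contradiction.

Thus $w$ avoids $X_t\cup X_{q+t}$ for some $t\leq q$. Its indicator function is fixed by $\pi_t$, and is therefore killed by $\prod_t(1-\pi_t)$. The claim follows.

Hence $\psi$ is balanced, so it is a non-zero multiple of $\omega$. But no word in its support meets $X_p$, since $p>2q$. This is a contradiction.
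\end{proof}

\subsection{Graphs with few large singular values}

\begin{proposition}\label{prop:graph}
For all positive integers $K,p$ and all $\delta>0$, there is $n_0$ with the following property. If $G$ has more than $n_0$ vertices and $N$ has at most $K$ singular values greater than $2-\delta$, then $G$ has $p$ interchangeable blocks.
\end{proposition}

\begin{proof}
Call a singular value \emph{large} if it exceeds $2-\delta$. Passing to a submatrix does not increase the number of large singular values, and adding a matrix of rank $\rho$ increases it by at most $\rho$. Below, ``bounded'' means bounded in terms of $K$ and $\delta$.

\medskip\noindent\textbf{Step 1.} \emph{There is a bounded $D$ such that among any $M=2^K+1$ rows of $N$, two differ in at most $D$ places.}

Let $c>0$ be the least singular value of any invertible $(K+1)\times(K+1)$ matrix with entries $0,1$. Choose an integer $\theta$ with $c\sqrt\theta>2$, and put $D=2^M\theta$.

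Suppose that $M$ rows pairwise differ in more than $D$ places. Form a matrix $F$ from the column patterns that occur at least $\theta$ times in these rows. The other patterns account for fewer than $D$ columns, so the rows of $F$ are distinct. A space of dimension $K$ contains at most $2^K$ vectors with entries $0,1$. Hence $F$ has an invertible submatrix of size $K+1$. Repeating each of its columns $\theta$ times gives a submatrix of $N$ with $K+1$ large singular values, a contradiction.

\medskip
Choose a maximal set of rows that pairwise differ in more than $D$ places, and call them \emph{representatives}. Let $N_0$ be obtained by replacing each row of $N$ with a representative at distance at most $D$, and put $E=N-N_0$. The entries of $E$ lie in $\{0,\pm1\}$, and each row has at most $D$ non-zero entries. Since $N_0$ has rank at most $2^K$, the matrix $E$ has at most $K'=K+2^K$ large singular values.

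\medskip\noindent\textbf{Step 2.} \emph{The set $Y$ of columns of $E$ with at least five non-zero entries is bounded.}

For each $y\in Y$, choose five rows that are non-zero in column $y$. Draw an arrow $y\to y'$ if $y'\neq y$ and one of these rows is non-zero in column $y'$. The out-degrees are at most $5D$, so there is an independent set of size at least $|Y|/(10D+1)$.

These columns and their chosen rows form a submatrix with orthogonal columns of norm $\sqrt5>2$. Hence $|Y|\leq(10D+1)K'$.

\medskip\noindent\textbf{Step 3.} Let $\Gamma$ be the graph on $A\sqcup(B\setminus Y)$ whose edges are the non-zero entries of $E$. \emph{The components of $\Gamma$ have bounded size.}

The degrees of $\Gamma$ are at most $\max(D,4)$. An induced path on $\ell$ vertices gives a submatrix of $E$ that is, up to signs of rows and columns, the matrix of a path. Its singular values are $2\cos\frac{\pi h}{\ell+1}$ for $1\leq h\leq\ell/2$. For large $\ell$, more than $K'$ of them are large. So induced paths, and hence the diameters of the components, are bounded.

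\medskip\noindent\textbf{Step 4.} Colour $i\in A$ by its representative together with the entries $N_{iy}$ for $y\in Y$. Colour $j\in B\setminus Y$ by the entries of the representatives in column $j$. The number of colours is bounded.

For $j\notin Y$, the colours of $i$ and $j$ determine $(N_0)_{ij}$, and $N_{ij}$ differs from this entry exactly when $ij$ is an edge of $\Gamma$. So if two components of $\Gamma$ are isomorphic as coloured graphs, exchanging them is an automorphism of $G$. The components have a bounded number of isomorphism types. If $G$ is large enough, $p$ of them have the same type.
\end{proof}

\begin{theorem}\label{thm:finite}
For each $m$, only finitely many graphs are $2$-RF of level $m$ over some field.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:spectrum}, at most $3(m+1)$ singular values of $N$ exceed $2\cos\frac{\pi}{2m+2}$. Apply Proposition \ref{prop:graph} with $p=4m+1$, and compare with Proposition \ref{prop:blocks}.
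\end{proof}

\begin{corollary}\label{cor:orbits}
For each $q$, only finitely many $2$-RF graphs have at most $q$ orbits of vertices.
\end{corollary}

\begin{proof}
The vectors of $U$ are constant on orbits, so $\dim U\leq q+1$. The map $\Phi|_U$ is defined over $\mathbb Q$ and has order $m+1$. Rational matrices of bounded size and finite order have bounded order. So $m$ is bounded, and Theorem \ref{thm:finite} applies.
\end{proof}

\section{Classification of the semi-regular graphs}

We prove Theorem B in three steps. We show that small level forces semi-regularity, then reduce the semi-regular graphs to the list, and finally check that the graphs in the list are $2$-RF.

\subsection{The case $m\leq3$}

\begin{proposition}\label{prop:small}
A $2$-RF graph of level $m\leq3$ is semi-regular. If $m=1$, all its degrees equal $2$.
\end{proposition}

\begin{proof}
We compare \eqref{eq:first} with $\Phi^m[P_z]=[I_z]$. If $m=1$, this gives $\mathsf d=2\cdot\one$ and $\mathsf d'=2\cdot\one$.

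Otherwise, let $v\in\R^A$ and $w\in\R^B$ be the positive unit vectors with $Nw=\lambda v$ and $N^Tv=\lambda w$. As $G$ is connected, the Perron--Frobenius theorem shows that every non-negative eigenvector of $NN^T$ is a multiple of $v$. The same holds for $N^TN$ and $w$.

If $m=2$, the two vectors in \eqref{eq:first} agree. So $NN^T\one=(\gamma+1)\one$ and $N^TN\one=(\gamma+1)\one$. Thus $v$ and $w$ are constant, and $G$ is semi-regular.

Let $m=3$. The $A$-component of $\Phi^2[P_z]=\Phi^{-1}[I_z]$ reads
\[
NN^T(\mathsf d-2\cdot\one)=\gamma(\mathsf d-2\cdot\one),
\]
and the analogous equation holds for $\mathsf d'$ by symmetry. By Lemma \ref{lem:basic}, the vectors $\mathsf d-2\cdot\one$ and $\mathsf d'-2\cdot\one$ are non-negative. They are therefore multiples of $v$ and $w$.

Write $\one=\alpha v+f$ in $\R^A$ and $\one=\beta w+g$ in $\R^B$, with $f\perp v$ and $g\perp w$. Then $Ng=2f$ and $N^Tf=2g$, so $|f|=|g|$. We must show that $f=0$.

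Suppose not. Then $2$ is a singular value of $N$ on $w^\perp$, so $\lambda>2$. Hence not all degrees equal $2$, and so $\gamma=\lambda^2>4$. The space $W$ is spanned by $v,w,f,g$, and \eqref{eq:phi} shows that $(f,0,-g)$ is an eigenvector of $\Phi$ with eigenvalue $-1$.

Since $\Phi|_U$ has finite order and determinant $1$, there is a second, independent eigenvector $(a,\zeta,b)\in U$ with eigenvalue $-1$. It satisfies
\[
2a+Nb=\zeta\one,\qquad 2b+N^Ta=\zeta\one,\qquad \Sigma a+\Sigma b=2\zeta .
\]
For $\zeta=0$, the solutions in $U$ are the multiples of $(f,0,-g)$. So we may take $\zeta=1$. We solve the first two equations in the basis $v,w,f,g$ and use $\gamma-2=e-r-s=\lambda\alpha\beta-\alpha^2-\beta^2$. This gives
\[
\Sigma a+\Sigma b=\frac{2(\alpha^2+\beta^2-\lambda\alpha\beta)}{4-\lambda^2}+\frac{|f|^2}{2}=\frac{2(\gamma-2)}{\gamma-4}+\frac{|f|^2}{2}>2,
\]
which contradicts the third equation.
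\end{proof}

\subsection{Reduction to the list}
Let $G$ be semi-regular, with degrees $d$ on $A$ and $d'$ on $B$. Then $U$ consists of the vectors that are constant on $A$ and on $B$. Put
\[
\kappa=r+s+dd'-e .
\]
This number does not change under the operations of Lemma \ref{lem:sym}. By \eqref{eq:phi}, the map $\Phi|_U$ has trace $3-\kappa$ and fixes $(d\one,dd',d'\one)$. Its other two eigenvalues therefore have sum $2-\kappa$ and product $1$. If $G$ is $2$-RF of level $m$, Proposition \ref{prop:spectrum}(1) gives
\begin{equation}\label{eq:kappa}
(\kappa,m)\in\{(4,1),\ (3,2),\ (2,3),\ (1,5)\}.
\end{equation}

\begin{theorem}\label{thm:list}
Let $G\neq K_2$ be semi-regular and $2$-RF. Up to the operations of Lemma \ref{lem:sym}, it is $C_8$, $SK_{3,3}$, $SK_5$ or the Heawood graph. In the last case $\operatorname{char}k\neq2$.
\end{theorem}

\begin{proof}
If $m=1$, then the complement also has level $1$, by \eqref{eq:kappa}. Both graphs have all degrees equal to $2$. So $r=s=4$, and $G=C_8$ because it is connected.

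Let $m\geq2$. By Lemma \ref{lem:sym} we may assume $2d\leq s$ and $d\leq d'$, so that $s\leq r$. We call the $s-1$ eigenvalues of $N^TN$ on $\one^\perp$ \emph{non-trivial}. Their sum is
\begin{equation}\label{eq:sum}
e-dd'=d'(s-d)=r+s-\kappa .
\end{equation}
By Proposition \ref{prop:spectrum}(2), they lie in
\[
\{0,1,3\}\ \ (m=2),\qquad\{0,2,2\pm\sqrt2\}\ \ (m=3),\qquad\{0,1,2,3,2\pm\sqrt3\}\ \ (m=5).
\]
Conjugate eigenvalues have equal multiplicities. So the average is at most $3$, and at most $2$ if $m=3$. By \eqref{eq:sum}, this yields
\begin{equation}\label{eq:bounds}
r\leq2s+\kappa-3,\qquad\text{and}\qquad r=s\ \text{ if } m=3 .
\end{equation}

In particular $d'\leq2d$. Also $d's/2\leq d'(s-d)<r+s=s(1+d'/d)$, so $d<2+2d/d'\leq4$. Thus $d\in\{2,3\}$, and \eqref{eq:sum} reads
\[
s\,(d'-1-d'/d)=dd'-\kappa .
\]
We solve this for $d\leq d'\leq2d$ and $\kappa\in\{1,2,3\}$, subject to $s\geq2d$ and \eqref{eq:bounds}. The solutions are as follows.
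\[
\begin{array}{c|ccccccc}
\text{case}&\mathbf{C1}&\mathbf{C2}&\mathbf{C3}&\mathbf{C4}&\mathbf{C5}&\mathbf{C6}&\mathbf{C7}\\ \hline
(d,d')&(2,4)&(2,3)&(2,3)&(3,5)&(3,3)&(3,3)&(3,3)\\
(r,s)&(10,5)&(9,6)&(15,10)&(10,6)&(6,6)&(7,7)&(8,8)\\
m&2&2&5&5&2&3&5
\end{array}
\]

If $d=2$, then Lemma \ref{lem:basic} shows that $G=SH$ for a connected simple $d'$-regular graph $H$ on $B$. The matrix $N^TN-d'$ is the adjacency matrix of $H$.

\medskip\noindent\textbf{C1}: Here $H=K_5$.

\medskip\noindent\textbf{C2}: The graph $H$ is $K_{3,3}$ or the triangular prism. The two triangles of the prism give two cycles of $G$ that are excluded by Corollary \ref{cor:obstruction}(2).

\medskip\noindent\textbf{C3}: The graph $H$ is cubic on ten vertices. Remove the endpoints of an edge and their at most four other neighbours. At least four vertices remain. They carry at least twelve edge ends, and at most eight of these lead to removed vertices. So $H$ contains two disjoint edges with no edge between them.

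By interlacing, the second eigenvalue of $H$ is at least $1$. Then $N^TN$ has a non-trivial eigenvalue at least $4$, which is impossible.

\medskip\noindent\textbf{C4}: The five non-trivial eigenvalues have sum $15$, so they all equal $3$, and $N^TN=3I+2J$. Thus any two vertices of $B$ have exactly two common neighbours. These two have different neighbourhoods, which together cover four vertices. So exactly two vertices of $B$ are adjacent to neither. Iterating contradicts Corollary \ref{cor:obstruction}(1).

\medskip\noindent\textbf{C5}: The non-trivial eigenvalues are $3,3,3,0,0$ or $3,3,1,1,1$. In the first case, the symmetric integer matrix $F=N^TN-J$ satisfies $F^2=3F$ and has diagonal entries $2$. Each row of $F$ then has sum $3$ and sum of squares $6$, which is impossible modulo $2$.

In the second case, Proposition \ref{prop:spectrum}(2) shows that $\sigma$ is an involution without fixed points on $G$, and that $NN^T$ and $N^TN$ both equal $2I+J+\sigma$. So each orbit $\{x,\sigma x\}$ has exactly two common neighbours. Exactly two vertices of the other part are adjacent to neither $x$ nor $\sigma x$. Both of these pairs are again orbits of $\sigma$. This contradicts Corollary \ref{cor:obstruction}(1).

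\medskip\noindent\textbf{C6}: The six non-trivial eigenvalues have average $2$. So they consist of $c$ pairs $2\pm\sqrt2$ and $6-2c$ copies of $2$. The involution $\sigma$ of the seven-element set $B$ has a $(-1)$-eigenspace of dimension $2c$, so $c\leq1$. Since $(\det N)^2=9\cdot2^{6-c}$, we get $c=0$. Thus $N^TN=2I+J$, and $G$ is the Heawood graph.

We have $N^T(J-N)=(J-N)N^T=2(J-I)$. In characteristic $2$, Lemma \ref{lem:obstruction} therefore applies with $M_t$ alternating between $J-N$ and $N^T$.

\medskip\noindent\textbf{C7}: Suppose that $G$ has a $4$-cycle. By Lemma \ref{lem:basic}, its vertices have four distinct neighbours outside it. The eight remaining vertices carry $24$ edge ends, and at most eight of these lead to the four neighbours. So the remaining vertices span at least eight edges, and hence a cycle. This contradicts Corollary \ref{cor:obstruction}(2).

Thus $G$ is the incidence graph of a configuration $8_3$. There is only one such configuration, that of M\"obius and Kantor \cite[Chapter 2]{Gru09}. We use the following model. Let $A$ and $B$ be copies of the quaternion group $\langle g,h\rangle$, with central involution $\epsilon$. Put $i\sim j$ if $j^{-1}i\in\{1,g,h\}$. This graph has no $4$-cycles, because the six quotients of distinct elements of $\{1,g,h\}$ are distinct.

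Let $\alpha\in k$ satisfy $\alpha^2+\alpha+1=0$. In the group algebra, put
\[
u=1+\alpha g+\alpha^2h,\qquad f=\epsilon+g+h-\alpha\,gh-\alpha^2\,hg .
\]
Define $\bar u$ and $\bar f$ by replacing $\alpha$ with $\alpha^2$. Multiplying out gives $uf=f\bar u=0$, and hence also $\bar u\bar f=\bar fu=0$.

Regard an element $\sum c_yy$ as the matrix $(x,x')\mapsto c_{x^{-1}x'}$. Then $u$ and $\bar u$ are supported on the admissible pairs in $B\times A$. The elements $f$ and $\bar f$ do not involve $1$, $g^{-1}$ or $h^{-1}$, so they are supported on the admissible pairs in $A\times B$. None of the four matrices has a zero row. Lemma \ref{lem:obstruction} applies to the periodic sequence $\bar f,u,f,\bar u,\dots$, so this case does not occur.
\end{proof}

\subsection{Existence}
The following criterion reduces the verification to the projective modules at one part of $G$.

\begin{lemma}\label{lem:criterion}
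Suppose that $\Phi^{m+1}=1$, and let $L$ be $A$ or $B$. Suppose that for every $x\in L$:
\begin{enumerate}
\item $e_x\Pi$ is finite-dimensional, and its socle is simple, at the vertex $x$ and in degree $3m$;
\item $[\tau_2^{-t}P_x]=\Phi^t[P_x]$ for $0\leq t\leq m$.
\end{enumerate}
Then $G$ is $2$-RF of level $m$.
\end{lemma}

\begin{proof}
Put $M_t=\tau_2^{-t}P_x$. We first show that a non-zero map $\phi\colon I_v\to M_t$ gives a socle element of $e_x\Pi$ lying in $M_t$. If $\phi$ vanishes at $z$, its image is concentrated on $A$ and is killed by all arrows. Otherwise, let $u\neq0$ lie in the image at $z$. Then $ub_j=0$ for all $j\neq v$. If $v\in B$, then \eqref{eq:rel} gives $ub_vc_{vi}=0$ for all $i$. So $u$ or $ub_v$ is a non-zero socle element.

It follows from (1) that $\Hom(D\Lambda,M_t)=0$ for $t<m$. Comparing dimension vectors with (2), we get $\Ext^1(D\Lambda,M_t)=0$ for $t<m$ as well. Hence $\nu_2^{-m}P_x\cong M_m$. This module has simple socle at $x$ and dimension vector $\Phi^{-1}[P_x]=[I_x]$, so it is $I_x$.

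The autoequivalence $\Theta=\nu_2^{-(m+1)}[-2]$ therefore fixes $P_x$ and $I_x$ for all $x\in L$. It also fixes all dimension vectors. It preserves the subcategory of complexes whose cohomology vanishes on $L$. This subcategory is the derived category of the hereditary algebra obtained by deleting $L$. There, an exceptional object is determined up to an even shift by its dimension vector.

If $L=A$, the subcategory contains $P_v$ for all $v\notin L$, so $\Theta P_v$ is a shift of $P_v$. The non-zero maps along the arrows of the connected quiver force all these shifts to be zero. If $L=B$, the same argument applies to the modules $I_v$. In both cases $\nu_2^{-m}P_v\cong I_v$ for all $v$.
\end{proof}

Let $X^n_v$ be the part of $e_x\Pi$ in degree $n$ at the vertex $v$. By \eqref{eq:rel}, for $n\geq1$ we have
\begin{gather*}
X^n_i=\coker\Big(X^{n-2}_z\to\bigoplus_{j\sim i}X^{n-1}_j\Big),\qquad
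X^n_z=\coker\Big(\bigoplus_jX^{n-2}_j\to\bigoplus_iX^{n-1}_i\Big),\\
X^n_j=\coker\Big(\bigoplus_{i\sim j}X^{n-2}_i\to X^{n-1}_z\Big).
\end{gather*}

\begin{theorem}\label{thm:exist}
The graphs $C_8$, $SK_{3,3}$ and $SK_5$ are $2$-RF over every field, of levels $1$, $2$ and $2$. The Heawood graph is $2$-RF of level $3$ if $\operatorname{char}k\neq2$.
\end{theorem}

\begin{proof}
The graph $C_8$ is $2$-RF by \cite[Theorem B]{ST}, and its level is given by \eqref{eq:kappa}. The two subdivisions have $\kappa=3$ and non-trivial eigenvalues in $\{0,3\}$. The Heawood graph has $\kappa=2$, and its only non-trivial eigenvalue is $2$. Hence $\Phi^3=1$ for the subdivisions and $\Phi^4=1$ for the Heawood graph. We check the remaining hypotheses of Lemma \ref{lem:criterion}. Below, $\one_S$ is the indicator vector of a set $S$.

\medskip\noindent\emph{The subdivisions.} Let $H$ be $K_5$ or $K_{3,3}$. Let $A$ be its set of edges and $B$ its set of vertices, and take $x=uv\in A$. Deleting $u$ and $v$ from $H$ leaves a cycle $C$. The cokernel formulas show that all non-zero spaces $X^n_w$ are one-dimensional, and that they occur at the following vertices.
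\[
\begin{array}{c|ccccccc}
n&0&1&2&3&4&5&6\\ \hline
w&x&z&\text{vertices of }C&\text{edges of }C&z&u,v&x
\end{array}
\]
Here $X^4_z=H^1(C;k)$, and each edge of $C$ maps onto it. Each space in degree less than $6$ is moved non-trivially by some arrow, so (1) holds. The three dimension vectors are
\[
(\one_x,\,1,\,\one_{V(C)}),\qquad(\one_{E(C)},\,1,\,\one_{\{u,v\}}),\qquad(\one_x,\,0,\,0),
\]
and \eqref{eq:phi} sends each to the next. So (2) holds.

\medskip\noindent\emph{The Heawood graph.} Let $A$ be the set of points and $B$ the set of lines, and take $x\in B$. Let $p_1,p_2,p_3$ be the points on $x$, and $q_1,\dots,q_4$ the other points. Let $y_{ab}$ be the line through $q_a$ and $q_b$. If $\{a,b,c,d\}=\{1,2,3,4\}$, then $y_{ab}$ and $y_{cd}$ meet on $x$.

In degree $1$ we have a copy of $k$ at each $p_t$, and $X^2_z=k^3/\langle\one\rangle$. In degree $3$ we have $k$ at each $y_{ab}$ and zero at $x$. For a line $y\neq x$ through $p_t$, we identify the map $X^2_z\to X^3_y$ with a linear form $\ell_t$ that kills the image of $X^1_{p_t}$. We scale these forms so that $\ell_1+\ell_2+\ell_3=0$.

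In degree $4$ we then have $k$ at all seven points. The maps $X^3_{y_{ab}}\to X^4_{q_a}$ are identities, and the two maps into $X^4_{p_t}$ are $1$ and $-1$. So $X^5_z$ is generated by the seven points, subject to a pair of relations
\[
q_a+q_b+p_t=0,\qquad q_c+q_d-p_t=0
\]
for each $t$. Thus $X^5_z=k^4/\langle q_1+q_2+q_3+q_4\rangle$. Up to signs, the $p_t$ are $q_1+q_2$, $q_1+q_3$ and $q_2+q_3$. Their determinant in the basis $q_1,q_2,q_3$ is $\pm2$. Since $\operatorname{char}k\neq2$, we get $X^6_x=0$, while $X^6_{y_{ab}}=X^5_z/\langle q_a,q_b\rangle=k$.

The forms on $X^5_z$ given by $y_{ab}$ and $y_{cd}$ are independent, so $X^7_{p_t}=0$. The three forms given by the lines through $q_a$ span a plane and are pairwise independent. So $X^7_{q_a}=k$, and each of the three lines maps onto it.

The map $k^6\to k^4$ defining $X^8_z$ is an incidence matrix of $K_4$ with non-zero weights, so its rank is at least $3$. Its kernel contains $X^5_z$, so its rank is exactly $3$. Hence $X^8_z=k$, and each $X^7_{q_a}$ maps onto it. Finally, degree $9$ consists of $k$ at $x$, and degree $10$ is zero.

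This description shows that no non-zero element of degree less than $9$ is killed by all arrows, so (1) holds. With $p=\{p_1,p_2,p_3\}$, the four dimension vectors are
\[
(0,0,\one_x),\qquad(\one_p,\,2,\,\one-\one_x),\qquad(\one,\,3,\,\one-\one_x),\qquad(\one-\one_p,\,1,\,\one_x).
\]
Again \eqref{eq:phi} sends each to the next, so (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem B]
The graph $K_2$ satisfies all three conditions. For the other graphs, Calabi--Yau dimension at most $3/2$ means level at most $3$. So (2) implies (1) by Proposition \ref{prop:small}, and (1) implies (3) by Theorem \ref{thm:list}. Finally, (3) implies (2) by Theorem \ref{thm:exist} and Lemma \ref{lem:sym}, since the operations of that lemma preserve $\kappa$, and hence the level.
\end{proof}

\end{document}
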